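# Wild Kloosterman sums are binomial sums: a short proof, and a correction, of Sawin's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Sawin's bound for hyper-Kloosterman sums over quotients of discrete valuation rings. If $p\mid k$, the sum in $k+1$ variables is tame, and Fourier inversion turns the sum in $k$ variables into a one-variable sum with phase $\lambda a+\mu a^{k+1}$. The constant stated by Sawin turns out to be false in a boundary case. We prove his exact inequality outside that case and a corrected inequality inside it. A lower bound shows that the correction factor really occurs.

## 1. Introduction

Let $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $n\ge2$ and $A=R/\pi^n$. Let $\psi$ be an additive character of $A$ that is nontrivial on $\pi^{n-1}A$. For $k\ge1$ put
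$$Kl_k(x)=\sum_{\substack{x_1,\dots,x_k\in A\\ x_1\cdots x_k=x}}\psi(x_1+\dots+x_k).$$

Let $v=v_p(k)$ and $d=\gcd(k,q-1)$. Let $e$ be the $\pi$-adic valuation of $p$. In equal characteristic $e=\infty$, and we read $\infty\cdot0$ as $0$. Define
$$\phi(s)=\min_{0\le j\le v}\bigl(e(v-j)+p^js\bigr).\tag{1}$$
Let $c$ and $\tilde c$ be the least integers $s\ge0$ with $s+\phi(s)\ge n$ and $s+\phi(s)\ge n-1$ respectively. Then $1\le\tilde c\le n-1$. We have $c=\tilde c+1$ if $\tilde c+\phi(\tilde c)=n-1$, and $c=\tilde c$ otherwise. Put
$$Q=q^{(kn-c-\tilde c)/2}.$$

Let $s\ge1$ be an integer. For finite $e$, consecutive terms in (1) differ by $(p^{j+1}-p^j)s-e$, which increases strictly with $j$. So the minimum is attained only once, unless $s=e/(p^{j+1}-p^j)$ for some $0\le j<v$. In that case it is attained exactly at $j$ and $j+1$, and we call $s$ a *break*. In equal characteristic the minimum is attained only at $j=v$, and there are no breaks.

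Let $w$ be the number of breaks $s<c$, and $w'$ the number of breaks $s<\tilde c$. For a break, $s<c$ means $e(v-j)+(p^j+1)s\le n-1$. Thus $c,\tilde c,w$ are the quantities of the same names in [S].

### Previous results

The tame case $p\nmid k$ is a classical application of stationary phase; see Smith [Sm] and Dąbrowski–Fisher [DF]. Sawin's main theorem [S, Theorem 1.1] asserts that for all $R$, $k$ and $x$,
$$|Kl_k(x)|\le k^*Q,\qquad k^*=d\,p^w.\tag{S}$$
It generalizes a bound of Cochrane, Liu and Zheng [CLZ] for $R=\mathbb Z_p$. Sawin also gives the lower bound $\max_x|Kl_k(x)|\ge Q$. I know of no other treatment of general $R$.

### A counterexample to (S)

Take $A=\mathbb F_2[T]/T^4$, $k=2$ and $x=1+T^2$. Let $\psi(u)=(-1)^{u_3}$, where $u_3$ is the coefficient of $T^3$ in $u$. Then $c=2$, $\tilde c=1$ and $k^*=1$, so (S) claims $|Kl_2(x)|\le2^{5/2}$.

A unit $a=1+a_1T+a_2T^2+a_3T^3$ has inverse
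$$1+a_1T+(a_1+a_2)T^2+(a_1+a_3)T^3.$$
The coefficient of $T^3$ in $a+x/a$ is therefore $a_3+(a_1+a_3)+a_1=0$. All eight terms of the sum equal $1$, so
$$Kl_2(x)=8>2^{5/2}.$$

The error is in [S, Lemma 2.9(ii)]. Its proof uses that one increment has strictly smaller valuation than the other, but in case (ii) both valuations equal $\tilde c$. This loses the terms $\eta^{p^j}\zeta$ in (2) below.

### Results

We first define the correction factor $N$. If $p\nmid k$ or $c=\tilde c$, put $N=1$. Otherwise let $\alpha_j\in\mathbb F_q$ be the residue of $\binom{k}{p^j}\pi^{p^j\tilde c-\phi(\tilde c)}$, which lies in $R$ by Lemma 3. Consider the biadditive form on $\mathbb F_q$
$$B(\eta,\zeta)=\alpha_0\eta\zeta+\sum_{j=1}^v\alpha_j\bigl(\eta\zeta^{p^j}+\eta^{p^j}\zeta\bigr).\tag{2}$$
With $\theta$ running over the nontrivial additive characters of $\mathbb F_q$, put
$$N=\max_\theta\ \#\{\zeta\in\mathbb F_q:\ \theta(B(\eta,\zeta))=1\text{ for all }\eta\in\mathbb F_q\}.$$

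**Theorem.** *For all $R$, all $k\ge1$ and all $n\ge2$,*
$$\sqrt N\,Q\ \le\ \max_{x\in A}|Kl_k(x)|\ \le\ d\,p^{w'}\sqrt N\,Q.$$

Call $(R,k,n)$ *exceptional* if all three of the following hold: $p\mid k$, $\ c\ne\tilde c$, and $(p-1)\tilde c<e$.

**Corollary.**

1. *Inequality (S) holds exactly as stated whenever $(R,k,n)$ is not exceptional, and also whenever $N=1$.*
2. *In every case $|Kl_k(x)|\le d\,p^vQ\le kQ$.*
3. *Suppose $R$ has characteristic $p$, $k=p^v>1$ and $q=p^f$, so that $k^*=1$. If $n\equiv1\pmod{k+1}$, and either $p=2$ or $f/\gcd(v,f)$ is even, then*
$$\max_x|Kl_k(x)|=p^{\gcd(2v,f)/2}\,Q.$$
*Otherwise the maximum is $Q$.*

So Sawin's exponent is always correct. In mixed characteristic, fewer than $e/(p-1)$ values of $n$ are exceptional for given $R$ and $k$, and none are when $R=\mathbb Z_p$. Part 3 with $f=2v$ shows that for every $p$, (S) can fail by the full factor $k$.

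When $dp^{w'}=1$ the Theorem gives the exact maximum. When $dp^{w'}>1$, I do not claim that the upper bound is attained.

### What is simpler

The argument for (S) in [S] runs through twenty-three lemmas and propositions. It expands a rational phase in a double power series, estimates multinomial coefficients by counting carries, and studies an auxiliary set of stationary pairs. It treats even and odd $n$ separately, and odd $n$ requires a degenerate Gauss sum in $k-1$ variables, with a special case at $p=2$.

Passing from $k$ to $k+1$ removes all of these steps. The only Gauss sum in several variables is the nondegenerate one from the tame case. The remaining phase is a polynomial, controlled by the single identity (5). The upper bound is proved completely in §§2–3. Section 4 deduces the Corollary and proves the lower bound.

Several ingredients are known, although all are proved here. Lemma 1 is the classical tame evaluation. Identities between hyper-Kloosterman sums over $\mathbb Z/p^n$ and one-variable polynomial sums go back at least to Ye [Y]. Counting one $\pi$-adic digit at a time and finishing with a quadratic sum follows [S]. What is new is the use of Proposition 2 to reduce the wild case to the tame one over any $R$, the resulting short proof, and the corrected two-sided estimate.

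## 2. Reduction to a binomial sum

Write $I_s=\pi^sA$, so that $|I_s|=q^{n-s}$ for $0\le s\le n$. A bar denotes reduction modulo $\pi$. The formula $\psi_0(\bar u)=\psi(\pi^{n-1}u)$ defines a nontrivial character of $\mathbb F_q$. The character $z\mapsto\psi(bz)$ is trivial on $I_s$ exactly when $b\in I_{n-s}$.

If $p\nmid k$, then $\phi(s)=s$ and $c+\tilde c=n$, so $Q=q^{(k-1)n/2}$. In particular the Theorem is trivial for $k=1$. Assume from now on that $k\ge2$.

If $x$ is not a unit, then $Kl_k(x)=0$. Indeed, fix the residues $\bar x_1,\dots,\bar x_k$. One of them, say $\bar x_i$, is zero. Adding $y\in I_{n-1}$ to a coordinate other than $x_i$ preserves the product and the residues, and multiplies each term by $\psi(y)$. So these terms sum to zero. Assume from now on that $x$ is a unit.

**Lemma 1 (tame sums).** *Let $h\ge2$ be prime to $p$. There is a function $\gamma:\mathbb F_q^\times\to\mathbb C$ with $|\gamma|=1$ such that, for every $y\in A$,*
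$$\sum_{x_1,\dots,x_{h-1}\in A^\times}\psi\Bigl(x_1+\dots+x_{h-1}+\frac{y}{x_1\cdots x_{h-1}}\Bigr)=q^{(h-1)n/2}\sum_{\substack{a\in A^\times\\a^h=y}}\gamma(\bar a)\psi(ha).$$

*Proof.* Put $m=\lfloor n/2\rfloor$ and $x_h=y/(x_1\cdots x_{h-1})$. Let $i<h$ and $z\in I_{n-m}$, so that $z^2=0$. Replacing $x_i$ by $x_i(1+z)$ preserves all classes modulo $\pi^m$ and multiplies the summand by $\psi((x_i-x_h)z)$. So we may restrict the sum to $x_1\equiv\dots\equiv x_h\pmod{\pi^m}$.

The $h$-th power map is bijective on the $p$-group $1+I_m$. Hence for each remaining term there is a unique $a\equiv x_1\pmod{\pi^m}$ with $a^h=y$. The terms belonging to a root $a$ are given by $x_i=a(1+z_i)$ with arbitrary $z_1,\dots,z_{h-1}\in I_m$. Since $3m\ge n$,
$$x_1+\dots+x_h=ha+aH(z),\qquad H(z)=\sum_{1\le i\le j\le h-1}z_iz_j.$$

Since $2m\ge n-1$, the sum $G=\sum_z\psi(aH(z))$ depends only on $\bar a$. It remains to check that $|G|=q^{(h-1)n/2}$. For even $n$, every term is $1$. For odd $n$, $G$ is $q^{(h-1)m}$ times the sum of $\psi_0(\bar aH)$ over $\mathbb F_q^{h-1}$. The matrix of the polar form of $H$ is the identity plus the all-ones matrix. Its determinant is $h\ne0$, so this Gauss sum has absolute value $q^{(h-1)/2}$. ∎

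If $p\nmid k$, take $h=k$ and $y=x$. The roots of $a^k=x$ are distinct modulo $\pi$, so there are at most $d$ of them, and $|Kl_k(x)|\le dQ$. This is the upper bound in the tame case.

If $p\mid k$, we take $h=k+1$ instead.

**Proposition 2.** *If $p\mid k$ and $x\in A^\times$, then*
$$Kl_k(x)=q^{kn/2-n}\sum_{a\in A^\times}\gamma(\bar a)\,\psi\bigl((k+1)a-a^{k+1}/x\bigr).$$

*Proof.* Multiply Lemma 1, with $h=k+1$, by $q^{-n}\psi(-y/x)$ and sum over $y\in A$. On the left, orthogonality imposes $x_1\cdots x_k=x$. ∎

## 3. The binomial sum

In this section $p\mid k$. For $1\le s\le n-1$ put
$$S_s(\lambda,\mu)=\sum_{u\in1+I_s}\psi(\lambda u+\mu u^{k+1}),\qquad M_s=\max_{\lambda\in A,\ \mu\in A^\times}|S_s(\lambda,\mu)|.$$
For a unit $a$, the same sum taken over $a+I_s$ is $S_s(\lambda a,\mu a^{k+1})$, so it too is bounded by $M_s$. Translating $u$ by $I_{n-1}$ shows that
$$S_s(\lambda,\mu)=0\quad\text{unless}\quad\bar\lambda+\bar\mu=0.\tag{3}$$
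Thus only the residue classes with $\bar a^k=\bar x$ contribute to Proposition 2. There are at most $d$ of them, so
$$|Kl_k(x)|\le d\,q^{kn/2-n}M_1.\tag{4}$$

Let $P(X)=(1+X)^k-1$.

**Lemma 3.** *For $s\ge1$, the polynomial $\pi^{-\phi(s)}P(\pi^sX)$ has coefficients in $R$. The monomials occurring in its reduction $P_s\in\mathbb F_q[X]$ are exactly the $X^{p^j}$ for which $j$ attains the minimum in (1). Hence $P_s$ is injective on $\mathbb F_q$ if $s$ is not a break, and at most $p$-to-one if $s$ is a break.*

*Proof.* For $1\le i\le k$ let $j=\min(v,v_p(i))$. Since $\binom ki=\frac ki\binom{k-1}{i-1}$, the valuation of $\binom ki\pi^{is}$ is at least $e(v-j)+is$. This exceeds $\phi(s)$ unless $i=p^j$. For $i=p^j$ the valuation is exactly $e(v-j)+p^js$, because $\binom{k-1}{p^j-1}=\prod_{0<l<p^j}\frac{k-l}{l}$ is prime to $p$.

So $P_s$ is a polynomial in some $X^{p^j}$, of degree $p$ if $s$ is a break and of degree $1$ otherwise. This gives the last claim. ∎

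**Proposition 4.**

* (a) *If $1\le s<\tilde c$, then $M_s\le pM_{s+1}$ when $s$ is a break, and $M_s\le M_{s+1}$ otherwise.*
* (b) *$M_{\tilde c}=\sqrt N\,q^{n-(c+\tilde c)/2}$.*

Together these give $M_1\le p^{w'}\sqrt N\,q^{n-(c+\tilde c)/2}$. Inserting this in (4) **proves the upper bound of the Theorem.**

*Proof.* Fix $\lambda\in A$ and $\mu\in A^\times$. Put $F(z)=\psi(\lambda z+\mu(1+z)^{k+1}-\mu)$, so that $|S_s(\lambda,\mu)|=|\sum_{z\in I_s}F(z)|$.

Suppose that $s,t\ge1$ and $t+\phi(s)\ge n-1$. We claim that for $z\in I_s$ and $y\in I_t$,
$$F(y+z)=F(y)F(z)\,\psi(\mu D(y,z)),\qquad D(y,z)=yP(z)+zP(y)-kyz.\tag{5}$$
By Lemma 3, each $\binom kiz^iy$ with $i\ge1$ lies in $I_{n-1}$, so it is killed by $y$, $z$ and $p$. By the same lemma it is zero unless $i=1$ or $p\mid i$. Therefore
$$\binom kiz^i\bigl((1+y)^{k-i}-1\bigr)=(k-i)\binom kiz^iy=\begin{cases}-kyz,&i=1,\\0,&i\ge2.\end{cases}$$
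Summing over $i$ gives $(1+y+z)^k=1+P(y)+P(z)-kyz$. Multiplying by $1+y+z$ gives
$$(1+y+z)^{k+1}=(1+y)^{k+1}+(1+z)^{k+1}-1+D(y,z),$$
which proves (5).

(a) Take $t=n-1-\phi(s)$. Then $t>s$, because $s<\tilde c$. In
$$zP(y)-kyz=\sum_{i\ge2}\binom kiy^iz,$$
the $i$-th term has valuation at least $\phi(s)+i(t-s)+s\ge n$, so the sum is zero. For $z=\pi^s\zeta$ and $y=\pi^t\eta$, (5) now reads
$$F(z+y)=F(z)\cdot F(y)\,\psi_0\bigl(\bar\mu\bar\eta P_s(\bar\zeta)\bigr).$$

Split $I_s$ into cosets of $I_{s+1}$, indexed by $\bar\zeta\in\mathbb F_q$. Translation by $y$ preserves each coset. So the sum of $F$ over a coset vanishes unless
$$\psi_0\bigl(\bar\mu\bar\eta P_s(\bar\zeta)\bigr)=F(\pi^t\eta)^{-1}\quad\text{for all }\eta.$$
This condition determines $P_s(\bar\zeta)$. By Lemma 3 at most one coset contributes, or at most $p$ if $s$ is a break. Each contributes at most $M_{s+1}$.

(b) Take $s=t=\tilde c$. If $c=\tilde c$, then $s+\phi(s)\ge n$ and $D=0$. Otherwise $s+\phi(s)=n-1$, and Lemma 3 gives
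$$\psi\bigl(\mu D(\pi^s\eta,\pi^s\zeta)\bigr)=\psi_0\bigl(\bar\mu B(\bar\eta,\bar\zeta)\bigr).$$
In both cases $\psi(\mu D(y,z))$ is a character of $I_s$ in each variable. Let $W$ be the group of $z\in I_s$ for which it is trivial in $y$. Then $W$ does not depend on $\lambda$, and $\max_\mu|W|=Nq^{n-c}$ by the definition of $N$. By (5),
$$|S_s(\lambda,\mu)|^2=\sum_{z,y\in I_s}F(y+z)\overline{F(y)}=q^{n-\tilde c}\sum_{z\in W}F(z)\le q^{n-\tilde c}\,|W|.$$

Also by (5), $F$ restricts to a character of $W$. This character extends to $A$, so it has the form $z\mapsto\psi(\lambda'z)$. Replacing $\lambda$ by $\lambda-\lambda'$ makes $F$ trivial on $W$ and gives equality. ∎

## 4. The lower bound and the Corollary

### The lower bound

Suppose $p\nmid k$. Lemma 1 gives $Kl_k(b^k)=Q\sum_{\omega^k=1}\gamma(\bar\omega)\psi(k\omega b)$ for $b\in1+I_{n-1}$. The average of $\psi(-kb)Kl_k(b^k)$ over these $b$ is $Q\gamma(1)$, since $\omega-1$ is a unit when $\omega\neq1$. So $\max|Kl_k|\ge Q$.

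Suppose $p\mid k$. Choose $\lambda,\mu$ attaining $M_{\tilde c}$. By (3), $\lambda$ is a unit. For a unit $\ell$ put
$$E(\ell)=\sum_{u\in A^\times}\gamma(\bar\ell\bar u)\,\psi(\ell u+\mu u^{k+1}).$$
Substituting $a=\ell u/(k+1)$ in Proposition 2 shows that $q^{kn/2-n}E(\ell)$ is a value of $Kl_k$. By orthogonality, the average of $\psi(-b)E(\lambda+b)$ over $b\in I_{n-\tilde c}$ is $\gamma(\bar\lambda)S_{\tilde c}(\lambda,\mu)$. Hence
$$\max|Kl_k|\ge q^{kn/2-n}M_{\tilde c}=\sqrt N\,Q.$$
This completes the proof of the Theorem. ∎

### Proof of the Corollary

If $N=1$, parts 1 and 2 follow from $w'\le w\le v$. So for these two parts we may assume that $p\mid k$ and $c\ne\tilde c$.

Let $r$ be the largest $j$ attaining the minimum in (1) at $s=\tilde c$. By Lemma 3, it is the largest $j$ with $\alpha_j\ne0$. Write $\theta(u)=\exp(2\pi i\operatorname{Tr}(\beta u)/p)$ with $\beta\in\mathbb F_q^\times$, where $\pi$ has its usual meaning in this one formula. The trace is invariant under Frobenius, so the elements $\zeta$ counted in the definition of $N$ are the solutions of
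$$\beta\sum_{j=0}^r\alpha_j\zeta^{p^j}+\sum_{j=1}^r(\beta\alpha_j\zeta)^{1/p^j}=0.\tag{6}$$
The $p^r$-th power of the left side is a polynomial in $\zeta$ of degree $p^{2r}$. Hence
$$\sqrt N\le p^r.$$

*Part 1.* If $(p-1)\tilde c>e$, then $r=0$ and $N=1$. If $(p-1)\tilde c=e$, then $r=1$ and $\tilde c$ is a break, so $w=w'+1$. In both cases $p^{w'}\sqrt N\le p^w$, which gives (S).

*Part 2.* If a break $e/(p^{j+1}-p^j)$ is less than $\tilde c$, then at $s=\tilde c$ the terms of (1) increase strictly from index $j$ on. So $r\le j\le v-1$. Hence $w'\le v-r$ and $p^{w'}\sqrt N\le p^v$. Finally, $dp^v$ divides $k$.

*Part 3.* Here $d=1$ and $w'=0$, so the maximum is exactly $\sqrt N\,Q$. Since $\phi(s)=ks$, we have $c\ne\tilde c$ exactly when $n\equiv1\pmod{k+1}$. In that case $\alpha_v=1$ and the other $\alpha_j$ vanish. For $\zeta\ne0$, equation (6) becomes
$$(\beta\zeta^{k+1})^{k-1}=-1.$$
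This is solvable for some $\beta$ exactly when $-1$ is a $(p^v-1)$-th power in $\mathbb F_q$. That happens exactly when $p=2$ or $(q-1)/(p^{\gcd(v,f)}-1)$ is even. For odd $p$, this quotient has the same parity as $f/\gcd(v,f)$.

When solutions exist, there are $\gcd(k^2-1,q-1)=p^{\gcd(2v,f)}-1$ of them. Counting $\zeta=0$ as well gives $N=p^{\gcd(2v,f)}$. In all other cases $N=1$. ∎
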